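\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}
\usepackage{amsrefs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Matrix Weights from Scalar Tests]{The Lauzon--Treil Problem: Matrix Weights from Scalar Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2007, Lauzon and Treil studied whether the matrix $A_p$ condition can be checked one
vector at a time, on the weight and on its dual. For $p=2$ and real scalars, they showed that
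it can in dimension two, and cannot in dimension six or more. We decide the question in every
dimension, for every $p$, and over both fields. For $p=2$ the scalar tests suffice exactly up to
real dimension five, and complex dimension three. We also treat tests on subspaces, find the
dimensions in which the constants are exponential, and describe Bloom's $BMO$ by one weight
conditions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Statement of Main Results}

Let $\F$ be $\R$ or $\C$, and put $\delta\equiv\dim_\R\F$. A matrix weight is a measurable map
$V$ from $\R^d$ to the invertible $n\times n$ matrices over $\F$. It defines the space $L^p_V$,
with norm $\|Vf\|_{L^p}$. The dual weight is $V^\#\equiv(V^*)^{-1}$, so that
$\La Vu,V^\#v\Ra=\La u,v\Ra$. For a cube $Q$, write $\La f\Ra_Q\equiv\frac1{|Q|}\int_Q f\,dx$ and
$\La f\Ra_{Q,p}\equiv\La |f|^p\Ra_Q^{1/p}$. Given $1\le p,q<\infty$, we assume that
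$\|V\|\in L^p_{\rm loc}$ and $\|V^\#\|\in L^q_{\rm loc}$, and set
$$
[V]_{p,q}\equiv\sup_Q\biggl(\frac1{|Q|}\int_Q\Bigl(\frac1{|Q|}\int_Q
\|V(x)V(y)^{-1}\|^p\,dx\Bigr)^{q/p}dy\biggr)^{1/q}.
$$
For $q=p'$, the finiteness of this constant is the matrix $A_p$ condition on $W=(V^*V)^{p/2}$,
see \cite{Roudenko}. It characterizes the boundedness of the Hilbert transform $H$ on $L^p_V$
\cites{TV,NT,Volberg}.

In \cite{LT}, Lauzon and Treil compare this condition with the scalar one. Recall that
$[w]_{A_p}=\sup_Q\La w\Ra_Q\La w^{1-p'}\Ra_Q^{p-1}$. If $[V]_{p,p'}$ is finite, then $V$ passes
the two scalar tests
\begin{equation}\label{e:tests}
\sup_{e\ne0}\,\bigl[\,|Ve|^p\,\bigr]_{A_p}<\infty,\qquad
\sup_{e\ne0}\,\bigl[\,|V^\#e|^{p'}\,\bigr]_{A_{p'}}<\infty .
\end{equation}
For $p=2$, these say that $\La We,e\Ra$ and $\La W^{-1}e,e\Ra$ are $A_2$ weights, uniformly in
$e$. The problem is whether the converse holds.

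\begin{thm}[Lauzon--Treil, \cite{LT}]\label{t:LT}
Let $\F=\R$ and $p=2$. The conditions \eqref{e:tests} imply $[V]_{2,2}<\infty$ if $n=2$. They
need not do so if $n\ge6$.
\end{thm}

They also prove the converse in all dimensions under an additional hypothesis on the matrix as a
whole, their $\mathcal A_{0,0}$ condition. This leaves the dimensions $3$, $4$ and $5$, and the
corresponding question for complex scalars and for other exponents. To our knowledge these have
remained open. Sufficient conditions of a scalar kind, tied to a diagonalization or to a choice of
basis, are given by Bloom \cite{Bloom} and by Nielsen and Rasmussen \cite{NR}. Recent work carries
much of the scalar theory over to matrix weights, for instance extrapolation \cite{BCU} and sparse
domination \cite{LL}, but there the matrix condition is a hypothesis. We solve the problem
completely.

\begin{thm}\label{t:main}
Let $1<p<\infty$ and $d\ge1$. The conditions \eqref{e:tests} imply $[V]_{p,p'}<\infty$ for every
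$n\times n$ matrix weight over $\F$ if and only if
\begin{equation}\label{e:threshold}
n\le\Bigl\lfloor\frac p\delta\Bigr\rfloor+\Bigl\lfloor\frac{p'}\delta\Bigr\rfloor+1 .
\end{equation}
\end{thm}

For $p=2$ the bound is $5$ over $\R$ and $3$ over $\C$. Its dependence on $p$ is irregular: in real
dimension five the tests suffice at $p=2$, and at no other $p\in(3/2,3)$. By \cite{HMW}, the
conditions \eqref{e:tests} on the line are uniform bounds for $H$ on scalar weighted spaces. So
\eqref{e:threshold} is also the exact range in which those bounds decide the boundedness of $H$ on
$L^p_V$.

We prove more. The two exponents can be independent, and vectors can be replaced by subspaces. For
$1\le k\le n$ define the testing constant
$$
\T_k[V;p,q]\equiv\sup_Q\ \sup_{\dim E=k}\ \frac1{|Q|}\int_Q\ \sup_{0\ne e\in E}
\frac{\La Ve\Ra_{Q,p}^q}{|V(x)e|^q}\,dx ,
$$
where $E$ runs over subspaces of $\F^n$. This is the Muckenhoupt condition for the restrictions
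of $V$ to subspaces of dimension $k$. In particular,
$\T_1[V;p,p']=\sup_{e\neq0}[\,|Ve|^p\,]_{A_p}^{p'-1}$. Given $1\le k,l\le n$ and $t\ge1$, let
$$
\Psi(t)\equiv\sup\bigl\{[V]_{p,q}\;:\;\T_k[V;p,q]\le t,\ \ \T_l[V^\#;q,p]\le t\bigr\}.
$$

\begin{thm}\label{t:general}
Let $1\le p,q<\infty$ and $1\le k,l\le n$. Set
$$
n_0\equiv k+l+\lceil p/\delta\rceil+\lceil q/\delta\rceil-2,\qquad
n_1\equiv k+l+\lfloor p/\delta\rfloor+\lfloor q/\delta\rfloor .
$$
\begin{itemize}
\item[(1)] If $n<n_0$, then $\Psi(t)\le Ct^C$.
\item[(2)] If $n_0\le n<n_1$, then $e^{ct}\le\Psi(t)\le e^{Ct}$ for all large $t$.
\item[(3)] If $n\ge n_1$, there is a continuous weight $V$, with $\det V=1$, for which
$\T_k[V;p,q]$ and $\T_l[V^\#;q,p]$ are finite and $[V]_{p,q}=\infty$.
\end{itemize}
\end{thm}

Theorem \ref{t:main} is the case $k=l=1$, $q=p'$. The second regime occurs precisely when $p/\delta$
or $q/\delta$ is an integer. For the $A_2$ condition and scalar tests, the outcome is as follows.
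\begin{center}
\begin{tabular}{c|c|c|c}
 & polynomial bound & exponential bound & no bound\\ \hline
$\F=\R$ & $n\le3$ & $n=4,5$ & $n\ge6$\\
$\F=\C$ & $n=1$ & $n=2,3$ & $n\ge4$
\end{tabular}
\end{center}
With $k=l$, the theorem also shows that in high dimensions one has to test on subspaces of about
half the dimension.

One step of our argument resembles an idea from the proof of Bloom's inequality by Holmes, Lacey and Wick
\cite{HLW}. They pass between a condition normalized by one weight and the dual condition,
normalized by the other, through a `joint $A_\infty$ property': once a small part of an interval is
discarded, the averages of both weights can be treated as constants. We work with the pair $V$,
$V^\#$. The scalar tests do not make $V$ essentially constant on a cube, because the part to be
discarded moves with the vector. We show that they do make $V$ essentially constant on any one
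subspace of dimension at most $1+p'/\delta$. At the same points, $V^\#$ is essentially constant on a
subspace of dimension at most $1+p/\delta$. If the two dimensions add up to more than $n$, the
images of the two subspaces meet, and this is enough. Otherwise there is room for a triangular
weight which passes the tests, while its corner entry is the symbol of an unbounded commutator.

The same argument gives a description of Bloom's space. For a weight $\nu$, put
$\|b\|_{BMO_\nu}\equiv\sup_Q\nu(Q)^{-1}\int_Q|b-\La b\Ra_Q|\,dx$. If $\mu,\lambda\in A_p$ and
$\nu=(\mu/\lambda)^{1/p}$, then $[b,H]$ maps $L^p(\mu)$ to $L^p(\lambda)$ exactly when
$b\in BMO_\nu$ \cite{Bloom}. This two weight condition turns out to be a family of one weight
conditions.

\begin{thm}\label{t:bloom}
Let $1<p<\infty$, $\mu,\lambda\in A_p$ and $\nu=(\mu/\lambda)^{1/p}$. Let $b$ be locally
integrable, with values in $\F$. If $b\in BMO_\nu$, then
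\begin{equation}\label{e:pencil}
\sup_{z\in\F}\,\bigl[\,\mu+|b-z|^p\lambda\,\bigr]_{A_p}<\infty .
\end{equation}
The converse holds if $\F=\R$ or $p\le2$. For $\F=\C$ and $p>2$ it fails, even with $\mu=\lambda=1$.
\end{thm}

Several of our tools are borrowed. Averaging over subspaces is the method of Kaufman and Mattila
for projection theorems, see \cite{Mattila}. Triangular weights that encode commutators come from
\cites{GPTV,IPT}. The entry $n\ge6$ in the table is due to Lauzon and Treil, and we claim no novelty
for it, nor for the use of a space filling curve in a counterexample of this kind.

Section \ref{s:equiv} records the forms of the matrix condition that we need. Section \ref{s:cube}
contains two estimates on a single cube, one for each direction of Theorem \ref{t:general}. That
theorem is proved in Section \ref{s:main}, and Theorem \ref{t:bloom} in Section \ref{s:bloom}. We do
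not determine the best power of $t$ in the first regime. Until Section \ref{s:bloom}, the positive
constants $c$, $C$, and those implicit in $\lesssim$ and $\simeq$, depend only on $n$, $p$ and $q$.

\section{Equivalences for the Matrix Muckenhoupt Condition}
\label{s:equiv}

The facts in this section are standard. Write $[V]^Q_{p,q}$ and $\T^Q_k[V;p,q]$ for the constants
above with the supremum over cubes removed. They are unchanged if $V$ is multiplied on the left by a
unitary matrix, or on the right by a constant invertible matrix $S$. In the second case $V^\#$
becomes $V^\#S^\#$. It is also clear that $\T^Q_k$ increases with $k$.

Every norm on $\F^n$ is comparable to a Euclidean one, with constants depending only on $n$. Thus
there are positive definite \emph{reducing matrices} $A_Q$, $B_Q$ with
\begin{equation}\label{e:reducing}
|A_Qe|\simeq\La Ve\Ra_{Q,p},\qquad |B_Qe|\simeq\La V^\#e\Ra_{Q,q},\qquad e\in\F^n,
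\end{equation}
see for instance \cite{Goldberg}.

\begin{prop}\label{p:equiv}
For every cube $Q$,
$$
[V]^Q_{p,q}\simeq\T^Q_n[V;p,q]^{1/q}\simeq\|B_QA_Q\|\simeq[V^\#]^Q_{q,p}.
$$
\end{prop}

\begin{proof}
The norm of a matrix is comparable to the sum of the lengths of its columns. So \eqref{e:reducing}
gives, for each constant matrix $S$,
$$
\bigl\La\|VS\|\bigr\Ra_{Q,p}\simeq\|A_QS\|,\qquad
\bigl\La\|V^\#S\|\bigr\Ra_{Q,q}\simeq\|B_QS\| .
$$
Use the first with $S=V(y)^{-1}$, note that $\|A_QV(y)^{-1}\|=\|V^\#(y)A_Q\|$, and use the second
with $S=A_Q$. We obtain
$$
[V]^Q_{p,q}\simeq\bigl\La\|A_QV^{-1}\|\bigr\Ra_{Q,q}\simeq\|B_QA_Q\| .
$$
The middle term is comparable to $\T^Q_n[V;p,q]^{1/q}$, since
$\|A_QV(y)^{-1}\|=\sup_{e\ne0}|A_Qe|/|V(y)e|$. The last equivalence follows by symmetry, as
$\|B_QA_Q\|=\|A_QB_Q\|$.
\end{proof}

In particular, all of the tests are necessary for the matrix condition.

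\section{Two Estimates on a Single Cube}
\label{s:cube}

Throughout this section $Q$ is fixed, and $\PP$ is Lebesgue measure on $Q$, normalized to have mass
one. For a matrix function $G$ and a subspace $E$, put
$$
s_E(G;x)\equiv\min\{|G(x)e|\;:\;e\in E,\ |e|=1\}.
$$
The first estimate is the $A_\infty$ property on subspaces. The point is that one set of points
serves for all the vectors of a subspace which is larger than those being tested. No assumption on
$V^\#$ is used.

\begin{lm}\label{l:subspace}
Suppose that $\|V\|\in L^p(Q)$ and $\T^Q_k[V;p,q]\le t$, where $t\ge1$. Let $F\subset\F^n$ be a
subspace with $\dim F\le k+q/\delta$. There is a set $\Omega\subset Q$ with $\PP(\Omega)\ge\frac34$
such that for all $x\in\Omega$,
\begin{align}
|V(x)e|&\lesssim\La Ve\Ra_{Q,p}, && e\in\F^n,\label{e:upper}\\
\La Ve\Ra_{Q,p}&\le\Lambda\,|V(x)e|, && e\in F.\label{e:lower}
\end{align}
Here $\Lambda=e^{Ct}$. If $\dim F<k+q/\delta$, one can take $\Lambda=Ct^C$.
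\end{lm}

\begin{proof}
Replacing $V$ by $VA_Q^{-1}$ and $F$ by $A_QF$, we may assume that $\La Ve\Ra_{Q,p}\simeq|e|$. Then
$\La\|V\|\Ra_{Q,p}\lesssim1$. So there is a constant $M\ge1$ such that $\|V(x)\|\le M$ off a set of
probability at most $\frac18$. This gives \eqref{e:upper}. Write $s_E(x)=s_E(V;x)$. The hypothesis
now reads
\begin{equation}\label{e:hyp}
\La s_E^{-q}\Ra_Q\lesssim t,\qquad \dim E\le k,
\end{equation}
and we need an upper bound for $1/s_F$. If $\dim F\le k$, it comes directly from \eqref{e:hyp} and
Chebyshev's inequality.

Suppose that $\dim F>k$, and put $a\equiv\delta(\dim F-k)$, so that $0<a\le q$. Let $dE$ be the
rotation invariant probability measure on the $k$-dimensional subspaces of $F$. By \eqref{e:hyp},
Fubini's theorem and Chebyshev's inequality,
\begin{equation}\label{e:average}
\int s_E(x)^{-q}\,dE\lesssim t
\end{equation}
off a second set of probability at most $\frac18$. Let $\Omega$ be the complement of the two
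exceptional sets, and fix $x\in\Omega$. Put $s=s_F(x)$. We may assume that $s\le\frac14$.

Choose a unit vector $e_0\in F$ with $|V(x)e_0|=s$, and let $\theta=\dist(e_0,E)$. If
$\theta\le\frac12$, the orthogonal projection $e$ of $e_0$ onto $E$ satisfies $|e|\ge\frac12$ and
$|V(x)e|\le s+M\theta$. Hence
$$
s_E(x)\le2(s+M\theta).
$$
Under $dE$, the variable $\theta$ is distributed as the length of the first $a$ coordinates of a
uniformly random unit vector in $\R^{a+\delta k}$. Its density is a constant multiple of
$\theta^{a-1}(1-\theta^2)^{\delta k/2-1}$, which is comparable to $\theta^{a-1}$ on $(0,\frac12)$.
So \eqref{e:average} gives
$$
t\gtrsim\int_0^{1/2}\frac{\theta^{a-1}}{(s+M\theta)^q}\,d\theta
\gtrsim\int_s^{1/2}\theta^{a-q-1}\,d\theta .
$$
If $a=q$, the last integral equals $\log\frac1{2s}$, and $1/s\le2e^{Ct}$. If $a<q$, the part of it
over $[s,2s]$ is comparable to $s^{a-q}$, and $1/s\lesssim t^{1/(q-a)}$. This proves
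\eqref{e:lower}.
\end{proof}

The second estimate goes in the opposite direction. It says that a triangular weight passes the
tests as soon as its corner entry is well spread, however large its oscillation may be. We identify
the $m\times m'$ matrices over $\F$ with $\R^N$, where $N=\delta mm'$.

\begin{lm}\label{l:triangular}
Let $n=m+m'$, with $m\ge k$ and $m'\ge1$, and put $a\equiv\delta(m-k+1)$. On $Q$, let $X=X_0+RZ$,
where $X_0$ is a constant $m\times m'$ matrix, $R>0$, and
\begin{equation}\label{e:spread}
\|Z\|\le C_0,\qquad \PP(Z\in S)\le C_0|S|\quad\text{for all Borel sets }S\subset\R^N .
\end{equation}
Set
\begin{equation}\label{e:V}
V=\begin{pmatrix}I_m&X\\0&I_{m'}\end{pmatrix}.
\end{equation}
Then, with constants that also depend on $C_0$, we have $[V]^Q_{p,q}\gtrsim R$ and
$$
\T^Q_k[V;p,q]\lesssim
\begin{cases}1,&a>q,\\ \log(2+R),&a=q.\end{cases}
$$
\end{lm}

\begin{proof}
The corner of $V(x)V(y)^{-1}$ is $R(Z(x)-Z(y))$. By \eqref{e:spread}, for each $y$ we have
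$\|Z(x)-Z(y)\|\ge c$ on a set of $x$ of probability at least $\frac12$. This proves the lower bound.

For the upper bound, multiply $V$ on the right by a constant triangular matrix, to arrange that
$X_0=0$. If $R\le1$, then $V$ and $V^{-1}$ are bounded on $Q$, and there is nothing to prove. If
$R>1$, multiply on the right again, by $\operatorname{diag}(I_m,R^{-1}I_{m'})$. The result is the
weight
$$
G(x)(u,v)=\bigl(u+Z(x)v,\ v/R\bigr),\qquad u\in\F^m,\ v\in\F^{m'},
$$
which satisfies $\|G\|\lesssim1$ and $\|G^{-1}\|\lesssim R$. It is therefore enough to estimate
$\La s_E^{-q}\Ra_Q$, where $s_E=s_E(G;\cdot)$ and $\dim E=k$. We know that $s_E\ge c/R$ on $Q$, with
$0<c\le1$.

We claim that for every unit vector $e=(u,v)$,
\begin{equation}\label{e:smallball}
\PP(|Ge|\le\tau)\lesssim\tau^{\delta m},\qquad\tau>0 .
\end{equation}
If $|v|\le(4+4C_0)^{-1}$, then $|Ge|\ge|u|-|Zv|\ge\frac12$ everywhere, and the claim is immediate.
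Otherwise, note that $Y\mapsto Yv/|v|$ is an orthogonal projection of $\R^N$ onto a copy of $\F^m$.
So the set of matrices $Y$ with $\|Y\|\le C_0$ and $|u+Yv|\le\tau$ has volume
$\lesssim(\tau/|v|)^{\delta m}\lesssim\tau^{\delta m}$, and \eqref{e:spread} applies.

The projective space of $E$ is a compact manifold of real dimension $\delta(k-1)$. Thus for
$0<\tau\le1$ there is a set of at most $C\tau^{-\delta(k-1)}$ unit vectors in $E$, such that every
unit vector of $E$ lies within $\tau$ of a unimodular multiple of one of them. If $s_E(x)\le\tau$,
then $|G(x)e|\lesssim\tau$ for some $e$ in this set. By \eqref{e:smallball},
$$
\PP(s_E\le\tau)\lesssim\tau^{\delta m-\delta(k-1)}=\tau^a .
$$
Consequently,
$$
\La s_E^{-q}\Ra_Q\le1+q\int_{c/R}^1\PP(s_E\le\tau)\,\frac{d\tau}{\tau^{q+1}}
\lesssim1+\int_{c/R}^1\tau^{a-q-1}\,d\tau ,
$$
which gives both bounds.
\end{proof}

\section{Proof of the Main Theorem}
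\label{s:main}

\begin{proof}[Proof of Sufficiency in Theorem \ref{t:general}]
We prove the upper bounds in (1) and (2). Assume that $\T_k[V;p,q]\le t$ and
$\T_l[V^\#;q,p]\le t$. In case (1), set
$$
m=\min\{n,\ k+\lceil q/\delta\rceil-1\},\qquad m'=\min\{n,\ l+\lceil p/\delta\rceil-1\},
\qquad\Lambda=Ct^C .
$$
In case (2), set
$$
m=\min\{n,\ k+\lfloor q/\delta\rfloor\},\qquad m'=\min\{n,\ l+\lfloor p/\delta\rfloor\},
\qquad\Lambda=e^{Ct}.
$$
In either case $\Lambda\ge1$, and Lemma \ref{l:subspace} applies with this $\Lambda$ to $V$ on
subspaces of dimension $m$, and to $V^\#$ on subspaces of dimension $m'$. The assumption on $n$ gives
\begin{equation}\label{e:count}
m+m'>n .
\end{equation}
By Proposition \ref{p:equiv}, we may exchange $(V,p,k)$ with $(V^\#,q,l)$, and so assume that
$m\ge m'$.

Fix a cube $Q$. After replacing $V$ by $VA_Q^{-1}$, we have
$$
\La Ve\Ra_{Q,p}\simeq|e|,\qquad\La V^\#e\Ra_{Q,q}\simeq|Be|,
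$$
with $B$ positive definite. Let $\beta_1\ge\dots\ge\beta_n$ be the eigenvalues of $B$, and
$e_1,\dots,e_n$ corresponding orthonormal eigenvectors. By Proposition \ref{p:equiv},
$[V]^Q_{p,q}\simeq\beta_1$. We will show that $\beta_1\lesssim\Lambda^4$.

Let $F$ be the span of $e_1,\dots,e_m$, and $F'$ the span of $e_1,\dots,e_{m'}$. Apply Lemma
\ref{l:subspace} to $V$ and $F$, and then to $V^\#$ and $F'$. Each of the two sets it produces has
probability at least $\frac34$, so they have a point $x$ in common.
The matrix $G=V(x)$ satisfies
\begin{align}
|Ge|&\lesssim|e|\quad(e\in\F^n), & |e|&\lesssim\Lambda|Ge|\quad(e\in F),\label{e:G}\\
|G^\#e|&\lesssim|Be|\quad(e\in\F^n), & |Be|&\lesssim\Lambda|G^\#e|\quad(e\in F').\label{e:Gdual}
\end{align}
The rest is linear algebra.

By \eqref{e:count}, the subspaces $GF$ and $G^\#F'$ contain a common unit vector. Write it as
$Gu=G^\#v$, with $u\in F$ and $v\in F'$. Then \eqref{e:G} gives $|u|\lesssim\Lambda$, and
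\eqref{e:Gdual} gives $\beta_{m'}|v|\le|Bv|\lesssim\Lambda$. Hence
$$
1=\La Gu,G^\#v\Ra=\La u,v\Ra\lesssim\Lambda^2/\beta_{m'} .
$$
Thus $\beta_{m'}\lesssim\Lambda^2$. Since $m\ge m'$, it follows that
\begin{equation}\label{e:perp}
|G^\#e|\lesssim|Be|\lesssim\Lambda^2|e|,\qquad e\in F^\perp .
\end{equation}

Now take any $w\in\F^n$, and write $w=w_1+w_2$ with $w_1\in F$ and $w_2\in F^\perp$. By
\eqref{e:perp},
$$
|w_2|^2=\La w,w_2\Ra=\La Gw,G^\#w_2\Ra\lesssim\Lambda^2|Gw|\,|w_2| ,
$$
so that $|w_2|\lesssim\Lambda^2|Gw|$. By \eqref{e:G},
$$
|w_1|\lesssim\Lambda|Gw_1|\lesssim\Lambda\bigl(|Gw|+|w_2|\bigr)\lesssim\Lambda^3|Gw| .
$$
Together these show that $\|G^\#\|=\|G^{-1}\|\lesssim\Lambda^3$. Finally, $e_1\in F'$, and
\eqref{e:Gdual} yields
$$
\beta_1=|Be_1|\lesssim\Lambda|G^\#e_1|\lesssim\Lambda^4 .
$$
The bound does not depend on $Q$, and the upper bounds follow.
\end{proof}

For the converse we need a symbol which satisfies \eqref{e:spread} on all cubes at once. It is
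supplied by Peano's curve \cite{Peano}, see \cite{Milne} for higher dimensions. We recall the
construction, since we use it on a half line.

\begin{lm}\label{l:peano}
For each $N\ge1$ there is a map $\gamma:[0,\infty)\to\R^N$ such that
$|\gamma(s)-\gamma(s')|\le6\sqrt N\,|s-s'|^{1/N}$, and $|\gamma^{-1}(S)|\le|S|$ for all Borel sets
$S$.
\end{lm}

\begin{proof}
Expand $s=\sum_{j\in\Z}a_j3^{-j}$ in base three. Let $\sigma_j$ be the sum of the digits $a_i$ with
$i<j$ and $i\not\equiv j\pmod N$. Put $c_j=a_j$ if $\sigma_j$ is even, and $c_j=2-a_j$ otherwise.
The $i$th coordinate of $\gamma(s)$ is $\sum_{r\in\Z}c_{N(r-1)+i}\,3^{-r}$.

This does not depend on the expansion. Suppose that two expansions first differ at $j_0$, where they
continue as $(a,2,2,\dots)$ and $(a+1,0,0,\dots)$. For $j>j_0$ with $j\not\equiv j_0$, the two values
of $\sigma_j$ have opposite parity, so the digits $c_j$ agree. For $j\ge j_0$ with $j\equiv j_0$, all
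the $\sigma_j$ have the parity of $\sigma_{j_0}$. The corresponding $c_j$ then read either
$(a,2,2,\dots)$ and $(a+1,0,0,\dots)$, or $(2-a,0,0,\dots)$ and $(1-a,2,2,\dots)$. In both cases they
represent the same number.

For $r\in\Z$, the digits $(a_j)_{j\le Nr}$ and $(c_j)_{j\le Nr}$ determine each other. So $\gamma$
maps each closed triadic interval of length $3^{-Nr}$ into a closed triadic cube of side $3^{-r}$,
and different intervals are assigned different cubes. If $3^{-N(r+1)}<|s-s'|\le3^{-Nr}$, then $s,s'$
lie in the union of two adjacent such intervals, and $|\gamma(s)-\gamma(s')|\le2\sqrt N\,3^{-r}$. This
is the H\"older estimate.

Let $S$ be open. The intervals of length $3^{-Nr}$ whose cubes lie in $S$ have total length at most
$|S|$. Each point of $\gamma^{-1}(S)$ belongs to one of them for all large $r$. Fatou's lemma gives
$|\gamma^{-1}(S)|\le|S|$, and outer regularity extends this to Borel sets.
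\end{proof}

\begin{proof}[Proof of Necessity in Theorem \ref{t:general}]
We prove (3) and the lower bound in (2). Let $n=m+m'$, with $m\ge k$ and $m'\ge l$ to be chosen, and
let $N=\delta mm'$. For $1\le L\le\infty$ define
$$
X_L(x)\equiv\gamma\bigl(\dist(x_1,2L\Z)\bigr),\qquad x=(x_1,\dots,x_d)\in\R^d ,
$$
where for $L=\infty$ the distance is read as $|x_1|$. Let $V_L$ be the weight \eqref{e:V} with
$X=X_L$. It is continuous, and has determinant one.

Let $Q$ be a cube with side length $h$ and center $x_Q$. Put
$$
R=\min\{h,L\}^{1/N},\qquad Z=\bigl(X_L-X_L(x_Q)\bigr)/R .
$$
The function $\dist(x_1,2L\Z)$ varies by at most $\min\{h,L\}$ on $Q$, so $\|Z\|\le6\sqrt N$ there. An
interval of length $h$ splits into at most $h/L+2$ pieces on which this function is an isometry.
Hence, by Lemma \ref{l:peano},
$$
\PP(Z\in S)\le\frac1h\Bigl(\frac hL+2\Bigr)R^N|S|\le3|S| .
$$
So \eqref{e:spread} holds on every cube, with $C_0=6\sqrt N$.

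The dual weight is $V_L^\#(u,v)=(u,\,v-X_L^*u)$. After the two blocks are exchanged, it has the form
\eqref{e:V}, with $m'$ in place of $m$ and $-X_L^*$ in place of $X$. The map $Y\mapsto-Y^*$ is a real
linear isometry, so it preserves \eqref{e:spread}. Thus Lemma \ref{l:triangular} applies to $V_L$,
with $a=\delta(m-k+1)$, and to $V_L^\#$, with $a'=\delta(m'-l+1)$ and with $p,q$ exchanged. In
particular, taking the supremum over cubes,
\begin{equation}\label{e:big}
[V_L]_{p,q}\gtrsim L^{1/N}.
\end{equation}

If $n\ge n_1$, choose $m\ge k+\lfloor q/\delta\rfloor$ and $m'\ge l+\lfloor p/\delta\rfloor$. Then
$a>q$ and $a'>p$. Both testing constants of $V_\infty$ are finite, while $[V_\infty]_{p,q}=\infty$ by
\eqref{e:big}. This proves (3).

If $n\ge n_0$, choose $m\ge k+\lceil q/\delta\rceil-1$ and $m'\ge l+\lceil p/\delta\rceil-1$. Then
$a\ge q$ and $a'\ge p$. For finite $L$, both testing constants of $V_L$ are at most $C\log(2+L)$.
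Given a large $t$, choose $L$ so that this bound equals $t$. Then \eqref{e:big} gives
$\Psi(t)\ge e^{ct}$, which completes the proof of (2).
\end{proof}

\begin{rem}
For $d=1$ and $V$ as in \eqref{e:V},
$$
VHV^{-1}=\begin{pmatrix}H&[X,H]\\0&H\end{pmatrix}.
$$
So what the scalar tests fail to detect in (3) is an unbounded commutator, whose symbol is a Peano
curve.
\end{rem}

\begin{rem}
The proof of sufficiency takes place on one cube, and uses none of its geometry. The upper bounds
therefore hold for any family of sets of positive finite measure, in any measure space.
\end{rem}

\section{Proof of the One Weight Description of Bloom's BMO}
\label{s:bloom}

Write $\mu'=\mu^{1-p'}$, $\lambda'=\lambda^{1-p'}$ and $w_z=\mu+|b-z|^p\lambda$. Constants may now
depend on $d$, $p$, the $A_p$ constants of $\mu$ and $\lambda$, and the hypothesis on $b$, but not on
$z$ or $Q$. We use the following known forms of Bloom's condition, see \cites{HLW2,IPT}. If
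$\mu,\lambda\in A_p$ and $b\in BMO_\nu$, then for all cubes $Q$,
\begin{equation}\label{e:JN}
\int_Q|b-\La b\Ra_Q|^p\lambda\,dx\lesssim\mu(Q),\qquad
\int_Q|b-\La b\Ra_Q|^{p'}\mu'\,dx\lesssim\lambda'(Q).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:bloom}]
Let $b\in BMO_\nu$. Fix $Q$ and $z$, and put $r=|\La b\Ra_Q-z|$. The first inequality in
\eqref{e:JN} gives
$$
\La w_z\Ra_Q^{1/p}\lesssim\La\mu\Ra_Q^{1/p}+r\La\lambda\Ra_Q^{1/p}.
$$
Since $r\le|b-z|+|b-\La b\Ra_Q|$, we have the pointwise bounds
$$
w_z^{-1/p}\le\mu^{-1/p},\qquad r\,w_z^{-1/p}\le\lambda^{-1/p}+|b-\La b\Ra_Q|\,\mu^{-1/p}.
$$
Take $L^{p'}$ averages, and use the second inequality in \eqref{e:JN}. We find that
$$
\La w_z\Ra_Q^{1/p}\La w_z^{1-p'}\Ra_Q^{1/p'}\lesssim
\La\mu\Ra_Q^{1/p}\La\mu'\Ra_Q^{1/p'}+\La\lambda\Ra_Q^{1/p}\La\lambda'\Ra_Q^{1/p'}\lesssim1 ,
$$
which is \eqref{e:pencil}.

For the converse, assume \eqref{e:pencil} and consider
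$$
V=\begin{pmatrix}\lambda^{1/p}&\lambda^{1/p}\,b\\0&\mu^{1/p}\end{pmatrix}.
$$
Every vector is a multiple of $(1,0)$ or of some $(-z,1)$, and
$$
|V(1,0)|^p=\lambda,\qquad|V(-z,1)|^p\simeq w_z .
$$
Hence $\|V\|\in L^p_{\rm loc}$ and $\T_1[V;p,p']<\infty$. If $\F=\R$ or $p\le2$, then
$2\le1+p'/\delta$, so Lemma \ref{l:subspace} applies with $F=\F^2$. Given $Q$, the set $\Omega$ of
that lemma contains a point $y$ with $\mu(y)\le2\La\mu\Ra_Q$. Apply \eqref{e:lower} at $y$ to the
vector $e=(-z,1)$, with $z=b(y)$. This gives
$$
\bigl\La|b-z|^p\lambda\bigr\Ra_Q^{1/p}\le\La Ve\Ra_{Q,p}\lesssim|V(y)e|=\mu(y)^{1/p}
\lesssim\La\mu\Ra_Q^{1/p}.
$$
By H\"older's inequality and the two $A_p$ conditions,
$$
\La|b-z|\Ra_Q\lesssim\La\mu\Ra_Q^{1/p}\La\lambda'\Ra_Q^{1/p'}
\lesssim\frac1{\La\mu'\Ra_Q^{1/p'}\La\lambda\Ra_Q^{1/p}}
\le\frac1{\La\nu^{-1}\Ra_Q}\le\La\nu\Ra_Q .
$$
Since $\La|b-\La b\Ra_Q|\Ra_Q\le2\La|b-z|\Ra_Q$, we conclude that $b\in BMO_\nu$.

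Finally, let $\F=\C$, $p>2$ and $\mu=\lambda=1$. Take $b=X_\infty$ from Section \ref{s:main}, with
$m=m'=k=1$. Then $a=2>p'$, so Lemma \ref{l:triangular} shows that $\T_1[V;p,p']<\infty$, and
\eqref{e:pencil} holds. On the other hand, \eqref{e:spread} shows that the mean oscillation of $b$ on
a cube of side $h$ is at least $c\sqrt h$. So $b\notin BMO$.
\end{proof}

\end{document}
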